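\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of} \ref{#1}. }
\newcommand{\epf}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{{\rm Sph}}
\newcommand{\BB}{\mathcal B}
\newcommand{\wt}{\widetilde}

\title{Torsion, Self-Isotopies and the Classification\\ of Pseudo-Legendrian Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}. For every knot transversal to a non-singular vector field on a closed oriented 3-manifold, we classify up to weak equivalence the pseudo-Legendrian knots in its framed isotopy class, and we determine which of them are distinguished by the torsions of Benedetti and Petronio. The answer involves the group of homology classes swept out by the self-isotopies of the knot. We prove that, modulo spherical classes, this group is generated by circle actions on submanifolds. This gives a geometric characterization of good knots in all manifolds without $S^1\times S^2$ summands. We also characterize the good rationally null-homologous knots in all closed manifolds. The examples include hyperbolic knots which are not good, and they answer a question of Cahn and Chernov.}

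\medskip
\noindent{\small{\sc Mathematics Subject Classification (2020)}: 57K30 (primary), 57Q10, 57R25, 57K33 (secondary).}

\section*{Introduction}

A knot $K$ in a 3-manifold $M$ is \emph{pseudo-Legendrian} for a non-singular vector field $v$ if it is nowhere tangent to $v$. Legendrian knots in cooriented contact structures are the main examples. Benedetti and Petronio~\cite{BP1} extended Turaev's torsion of Euler structures~\cite{Tu} to the exteriors of such knots, and proved that there exist framed-isotopic pseudo-Legendrian knots which torsion tells apart.

We recall what is known beyond this. Such knots can be compared with the field kept fixed (\emph{strong} equivalence) or allowed to move (\emph{weak} equivalence), and torsion is an invariant of the weak relation. Up to either relation, a framed isotopy class is exhausted by the knots $K_j$, $j\in\Z$, obtained from $K$ by adding double curls~\cite{BP3,CC}. In~\cite{BP2} torsion is shown to be a complete weak invariant under two hypotheses: the meridian has infinite order in homology, and $K$ is \emph{good}, meaning that a certain mapping class group acts trivially on Euler structures. Knots in homology spheres and many hyperbolic knots are shown to be good in~\cite{BP1}, where the determination of all good knots is left open. Cahn and Chernov~\cite{CC} classified the $K_j$ up to strong equivalence in terms of the subgroup $S(K)\subset H_2(M)$ swept out by the framed self-isotopies of $K$. They evaluated their invariant in examples and under hypotheses which make it vanish (see~\cite{CCC} for links).

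This paper has two aims: to remove both hypotheses of~\cite{BP2}, and to compute $S(K)$. Let $e(v)$ be the Euler class of $v^\perp$, and define integers $d,d_v,s\geq0$ by
\begin{equation}\label{integers}
d\,\Z=K\cdot H_2(M),\qquad d_v\,\Z=K\cdot\ker e(v),\qquad s\,\Z=\tfrac12 e(v)\big(S(K)\big),
\end{equation}
where $e(v)$ is viewed as a linear form on $H_2(M)$. Our results hold for every closed oriented $M$. We state them informally here, and precisely in Section~\ref{statements}.

\begin{teo}\label{intro:class}
The weak equivalence class of $K_j$ is exactly the residue of $j$ modulo $\gcd(s,d_v)$. Torsion detects exactly the residue of $j$ modulo $\gcd(s,d)$.
\end{teo}

\begin{teo}\label{intro:sweep}
Modulo spherical classes, $S(K)$ is generated by explicit classes arising from circle actions on submanifolds of $M$. If $M$ has no $S^1\times S^2$ summand, these classes generate $S(K)$ itself.
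\end{teo}

\begin{teo}\label{intro:good}
The knot $K$ is good if and only if $S(K)\subset d\cdot H_2(M)$. Torsion distinguishes all the $K_j$, whatever $v$ is, if and only if the following hold:
\begin{enumerate}
\item $K$ is rationally null-homologous;
\item no circle action on a submanifold containing $K$ makes $K$ sweep out a non-zero class of $H_2(M)$;
\item no non-separating torus disjoint from $K$ contains a loop which is contractible in $M$ and has non-zero linking number with $K$.
\end{enumerate}
\end{teo}

Theorem~\ref{intro:class} is proved by obstruction theory. The relative winding number which we use goes back to~\cite{BP3}, the term $s$ is that of~\cite{CC}, and the term $d_v$ comes from the computation behind Pontrjagin's classification of maps to $S^2$~\cite{Po}. A related effect of loops of plane fields on rotation numbers appears, for $S^1\times S^2$, in the work of Ding and Geiges~\cite{DG}. The other two theorems require most of the work. They use the torus decomposition of the exterior, as does the study of spaces of knots in $S^3$ by Hatcher and Budney (see~\cite{Bu}, and~\cite{HK} for the solid and thickened tori). Here one must also control how the pieces sit in an arbitrary $M$, and we do this through the ends of its universal cover.

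The paper is organized as follows. Section~\ref{statements} contains definitions and statements, Section~\ref{torsion} the classification, and Section~\ref{examples} four examples. The two long proofs are deferred to Section~\ref{proofs}.

One case remains open. If $M$ has an $S^1\times S^2$ summand and $S(K)$ consists of spherical classes, circle actions need not generate $S(K)$, as our last example shows. In this case we decide whether $S(K)$ vanishes when $d=0$, but we do not give generators.

\section{Main definitions and statements}\label{statements}

Throughout, $M$ is smooth, closed, connected and oriented. Knots are oriented, diffeomorphisms preserve orientation, fields are non-singular, and homology is integral unless stated otherwise. We trivialize $TM$, so a field is a map $v:M\to S^2$, and $e(v)=2u(v)$ where $u(v)$ is the pull-back of the generator of $H^2(S^2)$. We write $U$ for a tubular neighbourhood of $K$, $E$ for the exterior and $\mu$ for the meridian. By the exact sequence of $(M,E)$, the kernel of $H_1(E)\to H_1(M)$ is generated by $\mu$ and isomorphic to $\Z/d$. Note that $d=0$ exactly when $K$ is rationally null-homologous.

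\paragraph{Three equivalence relations.}
A \emph{pair} $(v,K)$ consists of a field and a knot transversal to it; the field frames the knot. Pairs are \emph{weakly equivalent} if they are joined by a path of pairs, and \emph{strongly equivalent} if the field can be kept constant along the path.

We need the following from~\cite{BP1}. A framing of $K$ determines a set of Euler structures on $E$. It is affine over $H_1(E)$, the difference $\alpha(\xi',\xi)$ being the class of the oriented link along which generic representatives are opposite. Its elements are the restrictions $\xi(v,K)$ of the fields $v$ on $M$ which induce the framing. For a representation $\varphi$ of $\pi_1(E)$, the torsions of $\xi'$ and $\xi$ have ratio $\varphi(\alpha(\xi',\xi))$. We compute both with the same ordering and orientation of the cells, so this \emph{relative torsion} has no sign ambiguity. (The sign matters only when $\alpha(\xi',\xi)$ has order 2.) Complex characters separate the elements of $H_1(E)$, so all relative torsions are trivial precisely when $\xi'=\xi$.

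Two pairs with homotopic fields are \emph{torsion equivalent} if some diffeomorphism $f$ isotopic to the identity maps the first framed knot to the second and makes all relative torsions trivial. In other words, $f$ identifies the two Euler structures.

Given $(v,K)$, choose a box in which $v$ is vertical and $K$ is a horizontal segment. A \emph{double curl} consists of two curls of opposite writhe which turn in the same direction. We denote by $K_j$ the result of inserting $|j|$ double curls, so that the Whitney index of the projection changes by $2j$. It is framed-isotopic to $K$ within the box. Below, $\gcd(0,0)=0$ and congruence modulo $0$ is equality.

\begin{teo}\label{class}
If $v'$ is homotopic to $v$ and $K'$ is framed-isotopic to $K$, then the pair $(v',K')$ is weakly equivalent to some $(v,K_j)$. With the notation of~(\ref{integers}), the pairs $(v,K_i)$ and $(v,K_j)$ are:
\begin{enumerate}
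\item weakly equivalent if and only if $i\equiv j$ modulo $\gcd(s,d_v)$;
\item torsion equivalent if and only if $i\equiv j$ modulo $\gcd(s,d)$.
\end{enumerate}
\end{teo}

For comparison, they are strongly equivalent if and only if $i\equiv j$ modulo $s$, by~\cite[Theorem 2]{CC}. So the three relations coincide for every rationally null-homologous knot, good or not. In general torsion is a complete weak invariant exactly when $\gcd(s,d)=\gcd(s,d_v)$, and this holds for every knot if $e(v)$ has finite order. If $K$ is Legendrian in any contact structure cooriented by $v$, its $j$-fold positive and negative stabilizations differ by $j$ double curls~\cite{CC}. Hence torsion distinguishes them exactly when $\gcd(s,d)$ does not divide $j$.

\paragraph{Swept classes and rotations.}
A loop of embeddings based at $K$ defines a map $S^1\times S^1\to M$, and so a \emph{swept class} in the free Abelian group $H_2(M)$. The classes swept by the loops of framed embeddings form the subgroup $S(K)$, which does not depend on the framing. A \emph{rotation} for $K$ consists of:
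\begin{itemize}
\item a solid torus $V$ containing $K$, with core $C$, so $[K]=w[C]$ in $H_1(V)$ for some $w\in\Z$;
\item a compact 3-submanifold $N$ containing $C$ in its interior, with a smooth action $(\rho_t)$ of $\mathbb R/\Z$, not necessarily effective;
\item an integer $n\geq1$ and a $\rho_{1/n}$-invariant finite union $\BB\subset{\rm Int}(N)$ of disjoint balls, possibly empty, such that an isotopy supported in $\BB$ takes the oriented knot $\rho_{1/n}(C)$ to $C$.
\end{itemize}
The corresponding \emph{rotation class} is $\frac wn\,\rho_*[S^1\times C]$.

\begin{lem}\label{rot}
Rotation classes are integral and lie in $S(K)$. The class of any sphere embedded in $E$ is a rotation class.
\end{lem}

\pf{rot} Move $C$ by $\rho_t$ for $0\leq t\leq 1/n$, and return by the isotopy in $\BB$. The swept class $T$ is represented by $\rho([0,1/n]\times C)$ plus a chain in $\BB$. Adding the images of this cycle under the $\rho_{i/n}$, and using $H_2(\BB)=0$, we get $nT=\rho_*[S^1\times C]$.

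The trace in $M\times S^1$ of a loop with swept class $T$ is an embedded torus of self-intersection $\pm2\,C\cdot T$. So the loop can be framed if and only if $C\cdot T=0$. The full rotation is a framed loop, so $C\cdot nT=0$, and our loop can be framed too. It therefore extends to a loop of embeddings of $V$, under which $K$ sweeps $wT$.

For the last assertion, join the sphere to $K$ by an arc and let $N$ be a regular neighbourhood of the union. Then $N$ is $S^1\times D^2$ minus a small round ball centred on $S^1\times\{0\}$, with $K=S^1\times\{1/2\}$. Under the rotations of $D^2$ the knot sweeps a torus homologous to the sphere.
\epf{rot}

Let $R(K)$ be the group generated by the rotation classes, and let $\Sph(M)$ be the image of $\pi_2(M)$ in $H_2(M)$. The latter vanishes exactly when $M$ has no $S^1\times S^2$ summand. The next result is proved in Section~\ref{proofs}.

\begin{teo}\label{sweep}
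For every knot, either $S(K)=R(K)$ or $S(K)\subset\Sph(M)$. In particular $S(K)=R(K)$ if $M$ has no $S^1\times S^2$ summand.
\end{teo}

\paragraph{Good knots.}
Following~\cite{BP1}, let $G(K)$ consist of the diffeomorphisms of $M$ which are the identity on $U$ and are isotopic to the identity in $M$. A framed knot is \emph{good} if $G(K)$ acts trivially on the Euler structures on $E$.

\begin{teo}\label{good}
For any framing, the following are equivalent: $K$ is good; $G(K)$ acts trivially on $H_1(E)$; $S(K)\subset d\cdot H_2(M)$.
\end{teo}

Thus all knots in rational homology spheres and in hyperbolic manifolds are good, since there every singular torus is null-homologous. If $M$ has no $S^1\times S^2$ summand, $K$ is good exactly when all its rotation classes are divisible by $d$. For $d=0$ no assumption on $M$ is needed. Call \emph{linking torus} a non-separating torus in $E$ containing a loop which is contractible in $M$ and non-zero in $H_1(E)$. In Section~\ref{proofs} we prove:

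\begin{teo}\label{null}
A rationally null-homologous knot $K$ is good if and only if $R(K)=0$ and there is no linking torus.
\end{teo}

By shrinking $V$ into $N$ one sees that $R(K)=0$ is equivalent to condition~2 of Theorem~\ref{intro:good}. So that theorem follows from Theorems~\ref{class}, \ref{good} and~\ref{null}.

\section{Torsion and winding number}\label{torsion}

A \emph{comparison} from $(v_0,L_0)$ to $(v_1,L_1)$ consists of a homotopy $(v_t)$, an isotopy $(L_t)$, and a family of fields $\nu_t$ along $L_t$, nowhere tangent to $L_t$, with $\nu_i=v_i|_{L_i}$ for $i=0,1$. Let $A\subset M\times[0,1]$ be the trace of $(L_t)$. The two maps $v,\nu:A\to S^2$ agree on $\partial A$, so they define a map from the double of $A$ to $S^2$. Its degree $\omega$ is the \emph{winding number} of the comparison. It is additive under concatenation.

\begin{lem}\label{wind}
\begin{enumerate}
\item Two pairs are weakly equivalent if and only if some comparison between them has $\omega=0$.
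\item If $(h_t)$ is an ambient isotopy extending $(L_t,\nu_t)$, then, for a universal sign,
$\alpha(\xi(v_0,L_0),h_1^*\xi(v_1,L_1))=\pm\omega\mu$.
\item There is a comparison from $(v,K)$ to $(v,K_j)$ with $\omega=\pm j$, for a universal sign.
\item The winding numbers of the comparisons from $(v,K)$ to itself form the group $s\Z+d_v\Z$. If the homotopy is constant and the swept class is $T$, then $\omega=u(v)(T)$.
\end{enumerate}
\end{lem}

\pf{wind} 1. A weak equivalence is a comparison with $\nu=v|_A$. Conversely, if $\omega=0$ then $v|_A$ is homotopic to $\nu$ relative to $\partial A$. Extending this homotopy to $M\times[0,1]$, relative to the two ends, we get a weak equivalence.

2. Pulling back by $h_t$, we may assume that $L_t$ and $\nu_t$ are constant and that $v_1=v_0$ near $L_0$. Generically $\{(x,t):v_t(x)=-v_0(x)\}$ is an oriented surface, whose boundary lies in $M\times\{1\}$ and represents the difference of the Euler structures. It meets $L_0\times[0,1]$ algebraically $\pm\omega$ times. Removing small discs around the intersections and projecting to $M$, we get the required homology in the exterior.

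3. Keep $v$ constant and use a framed isotopy within the box. The plane bundles $TM/v$ and $TM/\nu$ over $A$ are pull-backs of $TS^2$, and the tangent vector to the knot trivializes both on $\partial A$. So $2\omega$ is the difference of their relative Euler numbers. The first is, up to sign, the change $2j$ of the Whitney index. The second is zero, because the tangent vector is never parallel to $\nu$.

4. Now $(v_t)$ is a map $M\times S^1\to S^2$. It pulls the generator back to a class $u+\beta\theta$, where $u=u(v)$, $\beta\in H^1(M)$ and $\theta$ generates $H^1(S^1)$. The annulus $A$ closes up to a torus of class $T\pm[K\times S^1]$, on which $\nu$ has degree zero as in point~3. Hence
$$\omega=u(T)\pm\beta(K).$$
The loop of knots and the loop of fields can be chosen independently. By Poincar\'e duality, it remains to show that the classes $\beta$ which occur are those with $u\cup\beta=0$.

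The condition is necessary, since $0=(u+\beta\theta)^2=2u\beta\theta$. Conversely, represent $u+\beta\theta$ by a map from $M\times S^1$ to $\mathbb{CP}^2$, the 5-skeleton of $K(\Z,2)$, which restricts on $M\times\{0\}$ to $v:M\to\mathbb{CP}^1$. If $u\cup\beta=0$ this map has degree zero. By Hopf's argument the preimages of a regular value outside $\mathbb{CP}^1$ can be cancelled in pairs within $M\times(0,1)$. The complement of that value retracts onto $\mathbb{CP}^1$, and we get the desired loop of fields.
\epf{wind}

\pf{class} There is a comparison from $(v',K')$ to $(v,K)$. By point~3 of Lemma~\ref{wind} we can continue it to a comparison with some $(v,K_j)$ having $\omega=0$, and point~1 applies. By points~3 and~4, the winding numbers of the comparisons from $(v,K_i)$ to $(v,K_j)$ form the coset $\pm(j-i)+s\Z+d_v\Z$. By points~1 and~2, the pairs are weakly equivalent when this coset contains $0$, and torsion equivalent when it meets $d\Z$. Finally, $d$ divides $d_v$.
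\epf{class}

\pf{good} An isotopy from the identity to $f\in G(K)$ gives a framed loop, hence a class $T\in S(K)$. By isotopy extension every $T$ arises in this way. For $\xi=\xi(v,K)$, Lemma~\ref{wind} gives
$$\alpha(\xi,f^*\xi)=\pm u(v)(T)\,\mu.$$
Changing $\xi$ by $x\in H_1(E)$ changes $u(v)$, up to sign, by the Poincar\'e dual of $x$. Subtracting the two formulae we find
\begin{equation}\label{action}
f_*x-x=\pm(T\cdot x)\,\mu .
\end{equation}
As $\xi$ and $x$ vary, both $u(v)$ and the intersection with $x$ run over all linear forms on $H_2(M)$. So each of the two actions of $f$ is trivial if and only if $T\in d\cdot H_2(M)$.
\epf{good}

\section{Some examples}\label{examples}

We use a theorem of Myers~\cite{My}: in a compact connected orientable 3-manifold with empty or toral boundary, every loop is homotopic to a knot with hyperbolic exterior. Recall also that every class in $H^2(M)$ has the form $u(v)$.

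\paragraph{The three relations are different.}
Let $M$ be hyperbolic and let $K$ have $d=1$, so $s=0$ for all $v$. If $u(v)=0$, the $K_j$ are all weakly equivalent, but no two are strongly equivalent. If $u(v)$ is dual to $[K]$ then $d_v=0$. Now no two $K_j$ are weakly equivalent, but torsion distinguishes none of them.

\paragraph{Hyperbolic knots which are not good.}
Let $M$ be the circle bundle of Euler number 1 over the torus, and let $a$ be a non-separating simple curve in the base. For $n\geq2$ let $\Z/n$ act by rotating the fibres. In the quotient choose a hyperbolic knot whose projection is homotopic to $a$ and whose class maps to a generator of the deck group. Its preimage $K$ is a hyperbolic knot invariant under $\rho_{1/n}$. Since $H_1(M)$ is the homology of the base, $d=n$. The rotation class is the vertical torus over $a$, which is primitive. So $K$ is not good.

\paragraph{A question of Cahn and Chernov.}
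The strong classes which are framed-isotopic to $K$, and homotopic to $K$ through immersions transversal to $v$, are counted by the index of $s\Z$ in the analogous group defined by framed self-homotopies~\cite[Corollary 3]{CC}. Cahn and Chernov ask whether this index can differ from $1$ and $\infty$. We show that it takes every value $n\geq1$.

Let $M=\Sigma\times S^1$ with $\Sigma$ of genus 2, and let $a,b\subset\Sigma$ be simple curves meeting once. Let $N\cong T^2\times I$ be a neighbourhood of $a\times S^1$, and let $K\subset N$ be homotopic to the fibre, with hyperbolic exterior in $N$. The JSJ tori of $E$ are the components of $\partial N$. Step~2 in the proof of Theorem~\ref{sweep} shows that $S(K)$ comes from $H_2(N)$, and translation along $a$ then gives $S(K)=\Z[a\times S^1]$. On the other hand $K$ is homotopic through framed immersions to a framed fibre, so some framed self-homotopy sweeps $[b\times S^1]$. If $u(v)$ takes the values $n$ and $1$ on these two tori, the index is $n$.

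\paragraph{Spherical classes cannot be neglected.}
Let $M=M_0\#W$, with $M_0$ hyperbolic and $W=(S^1\times S^2)\#(S^1\times S^2)$. There is a circle action on $W$ whose orbit space is a one-holed torus, the boundary corresponding to the fixed points. Form the connected sum at a fixed point. Since $\pi_1(SO(3))=\Z/2$, the action run twice extends to a loop of diffeomorphisms of $M$. Let $K$ be a hyperbolic knot homologous to a lift of a non-separating simple curve $a$ in the orbit space. It sweeps twice the torus over $a$, so $S(K)\neq0$.

However $R(K)=0$. Otherwise $K$ sweeps a non-zero class under a circle action on a connected $N\supset K$, bounded by spheres and tori. No such torus is parallel to $\partial U$, as $N$ cannot lie in a solid torus. Since $E$ is hyperbolic, the components of $M\setminus N$ are therefore balls, solid tori, and non-trivial knot exteriors contained in balls. The action extends over those of the first two kinds, so we add them to $N$. If knot exteriors remain, an innermost disc argument gives one, $Y$, whose boundary compresses in $N$. Then $Y$ and the thickened disc form a ball, so $N\cup Y$ is diffeomorphic to a Dehn filling of $N$ and again has a non-trivial circle action. Repeating this we get such an action on $M$. This is impossible because $M$ has positive simplicial volume~\cite{Ya}.

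\section{Main proofs}\label{proofs}

We use freely the prime and JSJ decompositions and geometrization, for which see~\cite{AFW}. Let $\Gamma=\pi_1(M)$ act on the universal cover $\wt M$. An embedded sphere whose lift is null-homologous in $\wt M$ is null-homotopic, so it bounds a ball. Also $H_2(\Gamma)=H_2(M)/\Sph(M)$ is the sum of the groups $H_2$ of the aspherical summands of $M$, so it is torsion-free. Commuting elements $a,b\in\Gamma$ define a class $a\wedge b\in H_2(\Gamma)$. If this class is non-zero then $\langle a,b\rangle\cong\Z^2$.

\paragraph{Symmetries.}
Fix a component $\wt U$ of the preimage of $U$, and let $k\in\Gamma$ be the class of $K$ which generates its stabilizer. For a connected submanifold $X\supset U$, we write $\wt X$ for the component of its preimage containing $\wt U$.

A \emph{symmetry} of $K$ is a diffeomorphism $f$ of $M$ which preserves $U$ and acts trivially on $H_1(U)$, together with a lift $F$ to $\wt M$ commuting with $\Gamma$. Such a lift exists exactly when $f$ induces an inner automorphism of $\Gamma$. We have $F(\wt U)=g\wt U$ for some $g\in\Gamma$. The map $g^{-1}F$ lifts $f|_U$ to $\wt U$, so it commutes with $k$, and hence so does $g$. We set
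$$\sigma(f)=g\wedge k\in H_2(\Gamma).$$
This depends only on the coset $g\langle k\rangle$, and $\sigma(f^m)=m\,\sigma(f)$. A framed loop extends to an ambient isotopy, whose lift ends at a symmetry. Here $g$ is the track of a point of $K$, so $\sigma(f)$ is the swept class modulo $\Sph(M)$.

Write $E=E'\#M''$ with $E'$ irreducible and $M''$ closed. Then $M=M'\#M''$, and $E'$ is the exterior of $K$ in $M'$.

\begin{lem}\label{reduce}
If $E'$ is not a solid torus, every symmetry $f$ yields a symmetry $f'$ of $K$ in $M'$, with $\sigma(f')=\sigma(f)$ and $f'_*=f_*$ on $H_1(E')$.
\end{lem}

\pf{reduce} Let $f$ fix a basepoint on $\partial U$. The free factor $\pi_1(E')$ of $\pi_1(E)$ is freely indecomposable and contains the $f_*$-invariant peripheral group $\Z^2$. By Kurosh's theorem it is $f_*$-invariant. By Waldhausen~\cite{W2}, a self homotopy equivalence of $E'$ which is a diffeomorphism on the boundary is homotopic, relative to the boundary, to a diffeomorphism. So the restriction of $f_*$ is induced by a diffeomorphism of $E'$ which agrees with $f$ on $\partial U$. Extend it by $f|_U$ to get $f'$. Conjugation by $g$ preserves the free factor $\pi_1(M')$ of $\Gamma$. So either $g\in\pi_1(M')$, or this factor is trivial and $k=1$. In both cases $f'$ is a symmetry with the same $\sigma$.
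\epf{reduce}

\begin{lem}\label{ends}
Assume that $\Gamma$ is not virtually cyclic, and let $\Sigma\subset\wt M$ be a closed connected surface. If infinitely many distinct $\Gamma$-translates of $\Sigma$ have the form $F^m(\Sigma)$, then $\Sigma$ is null-homologous.
\end{lem}

\pf{ends} Otherwise both sides of $\Sigma$ are non-compact, so $\wt M$ has more than one end. By the assumption on $\Gamma$, the space of ends then has no isolated points. A sequence of the given translates converges to an end $\varepsilon$. Choose ends $\varepsilon_\pm\neq\varepsilon$ on opposite sides of $\Sigma$, and a proper line joining them. The translates close to $\varepsilon$ miss this line. But $F^m$ commutes with $\Gamma$, so it moves points by a bounded distance and fixes every end. Hence every $F^m(\Sigma)$ separates $\varepsilon_+$ from $\varepsilon_-$, a contradiction.
\epf{ends}

\paragraph{The piece adjacent to the knot.}
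Assume in this paragraph that $E$ is irreducible with incompressible boundary. Remove product neighbourhoods of its JSJ tori, let $P$ be the piece containing $\partial U$, and set $N=P\cup U$. The components of $\overline{M\setminus N}$ are irreducible with incompressible boundary. So if $N$ also has these two properties, $M$ is irreducible. After an isotopy, a symmetry permutes the pieces and preserves $N$. There are three types:
\begin{itemize}
\item[(A)] $P$ is Seifert fibred and $\mu$ is a fibre.
\item[(B)] $P$ is Seifert fibred and $\mu$ is not a fibre. Then $N$ is Seifert fibred, with $K$ as a fibre. Either $N=M$, or $N$ is a solid torus, or $N$ is irreducible with non-empty incompressible boundary. We set $N^+=N$.
\item[(C)] $P$ is hyperbolic.
\end{itemize}
In type (C), $f|_P$ is isotopic to an isometry, by Mostow rigidity and~\cite{W2}. The isometry fixes the class $\mu$, so it is a translation on $\partial U$ and extends periodically over $U$. We may thus assume that $f|_N$ has finite order $n$ and $f(K)=K$. Then $F^n$ agrees on $\wt N$ with a deck transformation
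$$z\in g^n\langle k\rangle,$$
and $z$ commutes with the stabilizer of $\wt N$.

\begin{lem}\label{balls}
In type (C), assume that $z$ has infinite order and $\Gamma$ is not virtually cyclic. Then there is an $f$-invariant union $\BB\subset M$ of disjoint balls, with $\partial\BB\subset{\rm Int}(N)$, such that $N^+=N\cup\BB$ is irreducible. Either $N^+$ is a solid torus, or $\partial N^+$ is incompressible (possibly empty) and $M$ is irreducible.
\end{lem}

\pf{balls} The equivariant sphere theorem~\cite{MY,Du} gives an $f$-invariant finite family of disjoint spheres in $N$ such that the complementary pieces, capped off with balls, are irreducible. A lift $\Sigma\subset\wt N$ of one of them satisfies $F^{nm}(\Sigma)=z^m\Sigma$. By Lemma~\ref{ends} each sphere bounds a ball in $M$. Since $M\neq S^3$ the ball is unique, and any two of the balls are nested or disjoint. Let $\BB$ be the union of the maximal ones. Then $N^+$ is one of the capped pieces, so it is irreducible, and $\partial N^+\subset\partial N$. The last assertion follows.
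\epf{balls}

\paragraph{Generation by rotations.}\

\pf{sweep} Suppose that some framed loop sweeps a non-spherical class, and let $f$ be its symmetry. Then $\langle g,k\rangle\cong\Z^2$. So $k$ does not lie in a cyclic free factor, and $E'$ is not a solid torus. We will prove that \emph{$M'$ is irreducible and $\sigma(f)$ is a sum of rotation classes of $K$ in $M'$}. By Lemma~\ref{reduce} we may assume until Step~5 that $M=M'$.

A solid torus of $M$ bounded by a JSJ torus of $E$ must contain $K$. Any two such solid tori are nested: otherwise each would contain the exterior of the other, and $\Gamma$ would be cyclic. So the largest one $V$, if any exists, is $f$-invariant. Let $C$ be its core, of class $c$, so $k=c^w$ with $w\neq0$. Then $f$ is a symmetry of $C$ and $g\wedge k=w\,(g\wedge c)$. Replacing $K$ by $C$, we may assume that no JSJ torus bounds a solid torus. The rotations found below have this knot itself as core, so they are also rotations for the original knot.

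\smallskip
{\sc Step 1}. \emph{Type (A) does not occur.} Suppose that it does, and let $T_1,\dots,T_l$ be the components of $\partial N$. In the base orbifold of $P$ take disjoint arcs, with ends on the image of $\partial U$, which cut off annuli around the images of the $T_i$. Let $\mathcal O$ be the remaining orbifold. The vertical annuli over the arcs, capped with meridian discs of $U$, are spheres $S_i$. Each $S_i$ cuts off from $N$ a punctured solid torus $V_i$ bounded by $S_i\cup T_i$, whose core $c_i$ is the arc $K\cap V_i$ closed up in $S_i$. The rest of $N$ is a punctured closed manifold $N_0$, and $\pi_1(N_0)=\pi_1^{\rm orb}(\mathcal O)$ is a free product of cyclic groups.

The $S_i$ split $\Gamma$ as a graph of groups with trivial edge groups. The subgroup $\langle g,k\rangle\cong\Z^2$ is conjugate into a vertex group, which cannot be $\pi_1(N_0)$. Map $M$ to $N_0$ by sending everything beyond the spheres into a ball containing the punctures. This kills the other vertex groups, and sends $k$ to the class of $\partial\mathcal O$. So this class is trivial, $\mathcal O$ is a disc without cone points, $N_0=S^3$, and $k=c_1\cdots c_l$.

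If at least two of the $c_i$ were non-trivial in $\Gamma$, deleting the trivial ones would give a cyclically reduced edge loop, and $k$ would not be conjugate into a vertex group. So we may assume that $c_1=k$ and $c_i=1$ for $i\geq2$. The stabilizer of $\wt N$ is then $\langle k\rangle$, and for $i\geq2$ the piece $V_i$ lifts homeomorphically to $\wt N$. Let $\Sigma$ be the corresponding lift of $T_i$. Whenever $f^m(T_i)=T_i$ we have $F^m(\Sigma)=a\Sigma$ with $a\in g^m\langle k\rangle$, and these cosets are distinct. By Lemma~\ref{ends}, $\Sigma$ is null-homologous, and so is the lift of $S_i$. Thus $S_i$ bounds a ball. This ball cannot contain $c_1$, so it meets $N$ in $V_i$. Adding these balls to $N$ for all $i\geq2$, we get a solid torus bounded by $T_1$, which was excluded.

\smallskip
In types (B) and (C) we now know that $M$ and $N^+$ are irreducible and $\partial N^+$ is incompressible. (A closed Seifert manifold whose group contains $\Z^2$ is irreducible.) Let $H=\pi_1(N^+)\subset\Gamma$ be the stabilizer of $\wt{N^+}$. It is also the stabilizer of $\wt N$.

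\smallskip
{\sc Step 2}. \emph{If $M$ is not a torus bundle then $g\in H$. In any case we can reduce to $g\in H$.} We may assume $N^+\neq M$. The map $F$ acts on the tree dual to the preimage of $\partial N^+$, commuting with $\Gamma$. If a vertex corresponds to a component other than $T^2\times I$, its stabilizer fixes no other vertex, so $F$ fixes it. A vertex corresponding to $T^2\times I$ has two neighbours, and is fixed if they are. So $F$ fixes the vertex $\wt{N^+}$, which means $g\in H$, unless $N^+$ and its complement are both $T^2\times I$.

In the latter case $\Gamma=H\rtimes_\phi\langle t\rangle$ with $\phi\in SL_2(\Z)$, and $g\in t^jH$ with $\phi^j(k)=k$. We claim that $\phi^j=1$. In type (C), $\phi^{jn}=1$ because $z$ centralizes $H$, and an element of finite order of $SL_2(\Z)$ with eigenvalue 1 is trivial. In type (B), if $\phi^j\neq1$ then $\phi$ preserves the line of $k$. Then $E$ is Seifert fibred, contradicting $N\neq M$. So the suspension flow run at speed $j$ is a circle action on $M$. Its orbit $t^j$ is central, and $t^j\wedge k$ is a rotation class. Replacing $F$ by $t^{-j}F$ subtracts this class from $\sigma(f)$ and puts $g$ in $H$. If now $\sigma(f)=0$ we are done, and otherwise we continue.

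\smallskip
{\sc Step 3}. \emph{Type (B).} The base orbifold of $N$ has infinite group, because $H\supset\Z^2$. If $K$ were a singular fibre, $k$ would act on the universal cover of the base as a non-trivial rotation. Then $g$ would fix its centre, giving $g\in\langle k\rangle$. So $K$ is regular, and $g\wedge k$ is the class of the vertical torus over a generic loop representing the image of $g$. Resolving the double points compatibly with the orientation of this torus, we express the class as a sum of embedded vertical tori. Each can be isotoped to contain $K$ as a fibre. Translation of its neighbourhood $T^2\times I$ in a direction dual to the fibre exhibits it as a rotation class.

\smallskip
{\sc Step 4}. \emph{Type (C).} Finite cyclic actions on $S^2$ are linear. So the restriction of $f$ to $N^+\setminus{\rm Int}(\BB)$ extends to a diffeomorphism $r$ of $N^+$ with $r^n={\rm id}$, linear on the balls. By Cerf's theorem that diffeomorphisms of $D^3$ relative to the boundary are isotopic to the identity~\cite{Ce}, an isotopy supported in $\BB$ takes $r(K)$ to $f(K)=K$. Let $\tilde r$ be the lift of $r$ to $\wt{N^+}$ which agrees with $F$ away from the balls. It commutes with $H$, and $\tilde r^n=z$ is a non-trivial central element of $H$. We show that $r$ belongs to a circle action (compare~\cite{FY}).

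The manifold $N^+$ is Haken, since $H_2(N^+)\neq0$. A Haken manifold with non-trivial centre is Seifert fibred over an orientable base~\cite{W1}. The centre is generated by the regular fibre $h$, except for $T^2\times I$ and $T^3$, where any primitive class is a fibre. So we may assume $z=h^j$. We now use~\cite[Theorem 2.2]{MS}: if a finite group acts on a compact orientable irreducible Seifert manifold with infinite fundamental group, preserving the fibration up to homotopy, then it preserves a homotopic fibration. Since $\tilde r$ commutes with $h$, we may assume that $r$ preserves the fibration and the orientation of the fibres.

On the universal cover of the base, whose interior is a plane, $\tilde r$ induces an orientation-preserving map of finite order commuting with $H/\langle h\rangle$. If it were non-trivial it would have a single fixed point, which the infinite discrete group $H/\langle h\rangle$ would fix. So $\tilde r$ preserves every fibre. Parameterize the fibres proportionally to arc length in an $r$-invariant metric, so that the regular ones have period 1. This gives a circle action commuting with $r$. On each lifted fibre $\tilde r$ is a translation, and $\tilde r^n=h^j$ shows that its time is $j/n$. Running the action at speed $j$ we get an action $\rho$ with orbit $z$ and $\rho_{1/n}=r$. This is a rotation for $K$, with class
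$$\tfrac1n\,z\wedge k=g\wedge k.$$

{\sc Step 5}. \emph{Conclusion.} We return to $M=M'\#M''$. Each rotation found in $M'$ gives one in $M$, as follows. Conjugating $\rho$ by a diffeomorphism which commutes with $\rho_{1/n}$ and shrinks the balls, we may assume that some orbit misses $C\cup\BB$. Delete an invariant tube around this orbit from the submanifold, shrink $V$ away from the tube, and form the connected sum inside the tube. Since $M'$ is irreducible, $\Sph(M)$ is generated by spheres embedded in $E$, so it lies in $R(K)$ by Lemma~\ref{rot}. Every element of $S(K)$ is congruent modulo $\Sph(M)$ to an element of $R(K)$. Hence $S(K)=R(K)$.
\epf{sweep}

\paragraph{Rationally null-homologous knots.}\

\pf{null} Since $d=0$, Theorem~\ref{good} says that $K$ is good exactly when $S(K)=0$, and this implies $R(K)=0$. Suppose there is a linking torus, with loop $\delta$. The twist $(y,t)\mapsto(y+t\delta,t)$ on its neighbourhood $T^2\times I$ acts trivially on $\Gamma$. It acts on $H_1(E)$ by $x\mapsto x\pm(x\cdot T^2)\,\delta$, which has infinite order. The mapping classes of $M$ acting trivially on $\Gamma$ form a finite group, generated by twists along spheres~\cite[Section 2]{HW}. So a non-zero power of the twist lies in $G(K)$, and $K$ is not good.

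Conversely, if $R(K)=0$ then $S(K)\subset\Sph(M)$ by Theorem~\ref{sweep}. So every element of $G(K)$ is a symmetry with $\sigma=0$, and it suffices to prove the following.

\smallskip
{\sc Claim}. \emph{If $d=0$ and there is no linking torus, every symmetry $f$ with $\sigma(f)=0$ acts trivially on $H_1(E)$.}
\smallskip

We have $f_*\mu=\mu$ and $f_*x-x\in\Z\mu\cong\Z$ for all $x$. So we may use rational coefficients and replace $f$ by a power at will.

There is no non-separating sphere in $E$, since tubing it to a parallel copy of $\partial U$ would give a linking torus. So $M''$ is a sum of irreducible manifolds. By Kurosh's theorem $f_*$ permutes the conjugacy classes of their groups. Hence it preserves $H_1(M'')$, and so is the identity there. If $E'$ is a solid torus then $H_1(E';\Q)=\Q\mu$ and we are done. Otherwise Lemma~\ref{reduce} allows us to assume that $E$ is irreducible with incompressible boundary. We argue by induction on the number of JSJ tori, each of which we assume to be $f$-invariant.

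If $b_1(M)=0$ then $H_1(E;\Q)=\Q\mu$. Suppose next that $b_1(M)>0$ and $M$ is irreducible. Then $M$ is Haken, and $f$, being homotopic to the identity, is isotopic to it~\cite{W2}. As $f$ preserves $\mu$ and the rational longitude, we may assume $f\in G(K)$. The isotopy lifts to one from the identity to $aF$, with $a$ central in $\Gamma$, so its swept class is $a\wedge k+\sigma(f)=a\wedge k$. This is zero, because $b\mapsto a\wedge b$ is a homomorphism from $\Gamma$ to a torsion-free Abelian group and $d=0$. Then $f_*={\rm id}$ by~(\ref{action}). From now on, $M$ is reducible and $b_1(M)>0$. The induction hypothesis enters through the following fact.

\smallskip
$(*)$ \emph{Let $T_0$ be a separating JSJ torus which compresses in $M$, and let $Y$ be its side not containing $K$. Then $f_*$ is the identity on the image of $H_1(Y)$ in $H_1(E)$.}
\smallskip

Indeed $T_0$ compresses in the other side $Z$, along a slope $m$, and $m=w\mu$ in $H_1(E)$ for some $w$. So $Z=V\#M_1$, where $V$ is a solid torus with meridian $m$, and $M=M_1\#M_2$ with $M_2=Y\cup V$. Let $C$ be the core of $V$ and $c$ its class. Replacing $f$ by $f^2$, we may assume that $f$ preserves the oriented slope $m$, so $f|_Y$ extends to a diffeomorphism $f_2$ of $M_2$.

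Choose a component $\wt T_0$ of $\partial\wt Z$, and write $F(\wt T_0)=g_2\wt T_0$. The stabilizer of the adjacent lift of $Y$ is the free factor $\pi_1(M_2)$, and $g_2$ normalizes it. If it is trivial, $f_2$ is a symmetry of $C$ with $\sigma(f_2)=0$. Otherwise $g_2\in\pi_1(M_2)$, and $f_2$ is a symmetry of $C$ with $\sigma(f_2)=g_2\wedge c$. Now $g^{-1}g_2$ stabilizes $\wt Z$. The projection $\Gamma\to\pi_1(M_2)$ maps this stabilizer into $\langle c\rangle$, and maps $k$ to $c^{w}$. So it takes $\sigma(f)=0$ to $w\,\sigma(f_2)$.

Since $f_2$ is a symmetry, $f_*x-x\in\Z m$ for $x\in H_1(Y)$. This proves $(*)$ if $w=0$. If $w\neq0$ then $\sigma(f_2)=0$, and $m$ has infinite order in $H_1(Y)$. Moreover a linking torus for $C$ would be one for $K$. As $Y$ has fewer JSJ tori than $E$, induction gives $(*)$.

In particular the Claim holds if a JSJ torus bounds a solid torus, because $H_1(E)$ is then generated by $\mu$ and $H_1(Y)$. We exclude this, and go through the three types.

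\emph{Type (A).} The base of $P$ is orientable, as otherwise $2\mu=0$. Every vertical torus contains a copy of $\mu$, so it separates. Thus the base is planar, and every component of $\partial N$ separates and compresses in $M$. The space $H_1(E;\Q)$ is spanned by $\mu$ and the homology of the components of $M\setminus N$, so $(*)$ applies.

\emph{Type (B).} Since $M$ is reducible and $N$ is not a solid torus, $N=M$. The only reducible closed orientable Seifert manifold with $b_1>0$ is $S^1\times S^2$. Its fibres have infinite order in homology, contradicting $d=0$.

\emph{Type (C).} We may assume that $f$ is the identity on $N$, so $F=z$ on $\wt N$. If $\Gamma\cong\Z$, replace $F$ by $z^{-1}F$; this keeps $\sigma(f)=0$. Otherwise $\Gamma$ is not virtually cyclic, and Lemma~\ref{balls} shows that $z$ has finite order, so we pass to a power. In both cases $F$ becomes the identity on the whole preimage of $N$.

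By $(*)$ it suffices to consider a loop $x$ in $E$ which avoids the components of $\overline{M\setminus N}$ whose boundary is connected and compresses in $M$. Let $Y$ be any other component. Each torus of $\partial Y$ is non-separating or incompressible in $M$. In either case, its loops which are contractible in $M$ vanish in $H_1(E)$.

Let $\gamma$ be an arc of $x\cap Y$ with ends on $\partial Y$; we may assume that $x$ meets $N$. Lift it to $\tilde\gamma$ in a component $\wt Y$ of the preimage of $Y$. Since $F$ fixes $\partial\wt Y$, the chain $F(\tilde\gamma)-\tilde\gamma$ is a cycle in $\wt Y$. As $H_1(\wt M)=0$, the Mayer--Vietoris sequence shows that this cycle is homologous in $\wt Y$ to a sum of loops in $\partial\wt Y$. These project to loops in $\partial Y$ which are contractible in $M$. So $f(\gamma)-\gamma$ vanishes in $H_1(E)$. Summing over all such arcs we get $f_*x=x$.
\epf{null}

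\begin{thebibliography}{99}\small
\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, \emph{3-manifold groups}, European Math. Soc., 2015.
\bibitem{BP1} R.~Benedetti, C.~Petronio, \emph{Reidemeister torsion of 3-dimensional Euler structures with simple boundary tangency and Legendrian knots}, arXiv:math/9907184.
\bibitem{BP2} R.~Benedetti, C.~Petronio, \emph{Reidemeister--Turaev torsion of 3-dimensional Euler structures with simple boundary tangency and pseudo-Legendrian knots}, Manuscripta Math. 106 (2001); arXiv:math/0002143.
\bibitem{BP3} R.~Benedetti, C.~Petronio, \emph{Combed 3-manifolds with concave boundary, framed links, and pseudo-Legendrian links}, J. Knot Theory Ramifications 10 (2001); arXiv:math/0001162.
\bibitem{Bu} R.~Budney, \emph{Topology of knot spaces in dimension 3}, Proc. London Math. Soc. 101 (2010).
\bibitem{CCC} P.~Cahn, R.~Chatterjee, V.~Chernov, \emph{Pseudo-Legendrian and Legendrian simplicity of links in 3-manifolds}, arXiv:2512.18185.
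\bibitem{CC} P.~Cahn, V.~Chernov, \emph{Loose Legendrian and pseudo-Legendrian knots in 3-manifolds}, J. Symplectic Geom. 18 (2020); arXiv:1405.5725.
\bibitem{Ce} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois ($\Gamma_4=0$)}, Lecture Notes in Math. 53, Springer, 1968.
\bibitem{DG} F.~Ding, H.~Geiges, \emph{The diffeotopy group of $S^1\times S^2$ via contact topology}, Compositio Math. 146 (2010).
\bibitem{Du} M.~J.~Dunwoody, \emph{An equivariant sphere theorem}, Bull. London Math. Soc. 17 (1985).
\bibitem{FY} M.~Freedman, S.-T.~Yau, \emph{Homotopically trivial symmetries of Haken manifolds are toral}, Topology 22 (1983).
\bibitem{HW} A.~Hatcher, N.~Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010).
\bibitem{HK} A.~Havens, R.~Koytcheff, \emph{Spaces of knots in the solid torus, knots in the thickened torus, and links in the 3-sphere}, arXiv:2008.03192.
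\bibitem{MS} W.~H.~Meeks, P.~Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986).
\bibitem{MY} W.~H.~Meeks, S.-T.~Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980).
\bibitem{My} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).
\bibitem{Po} L.~Pontrjagin, \emph{A classification of mappings of the three-dimensional complex into the two-dimensional sphere}, Mat. Sbornik 9 (1941).
\bibitem{Tu} V.~G.~Turaev, \emph{Euler structures, nonsingular vector fields, and torsions of Reidemeister type}, Math. USSR-Izv. 34 (1990).
\bibitem{W1} F.~Waldhausen, \emph{Gruppen mit Zentrum und 3-Mannigfaltigkeiten}, Topology 6 (1967).
\bibitem{W2} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).
\bibitem{Ya} K.~Yano, \emph{Gromov invariant and $S^1$-actions}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).
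\end{thebibliography}

\end{document}
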